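# Secluded Partitions by Cutting Boxes: A Short Proof of the Degree Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vander Woude, Dixon, Pavan, Radcliffe, and Vinodchandran proved that if $\mathbb R^d$ is partitioned into sets of outer measure at most $M$, then in any norm some open $\varepsilon$-ball meets at least $(1+\varepsilon(v/M)^{1/d})^d$ of the sets, where $v$ is the volume of the unit ball. Their proof rests on the Brunn–Minkowski inequality for measurable sets.

We prove the same theorem from first principles in about a page. The proof cuts a large cube into $n^d$ boxes in two ways and adds corresponding boxes. Beyond the basic properties of Lebesgue measure, it uses only the intermediate value theorem and the two-term weighted AM–GM inequality. We also prove the neighborhood Sperner lemma of the same paper by the finite pigeonhole principle, which improves its bound from $(1+\frac23\varepsilon)^d$ to $(1+\varepsilon)^d$.

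## 1 Introduction

This paper concerns the number of members of a partition that a small ball can be made to meet. We write $B^\circ(\varepsilon,\vec p)$ and $\overline B(\varepsilon,\vec p)$ for the open and closed balls of radius $\varepsilon$ about $\vec p$, with a subscript $\infty$ for the $\ell_\infty$ norm.

**Definition 1.1** ([VDPRV22]). A partition of $\mathbb R^d$ is *$(k,\varepsilon)$-secluded* if no ball $\overline B_\infty(\varepsilon,\vec p)$ meets more than $k$ of its members. Here $k$ is the *degree* and $\varepsilon$ is the *tolerance*.

There are partitions into unit cubes with degree $d+1$ and tolerance $\frac1{2d}$ [VDPRV22]. In the other direction, Vander Woude, Dixon, Pavan, Radcliffe, and Vinodchandran [VDPRV23a] showed that $k\ge(1+2\varepsilon)^d$ whenever the members have outer measure at most $1$ (see [VDPRV24] for the conference version). Ghentiyala, Kamath, Kumar, and Manurangsi [GKKM26] have since constructed partitions with members of diameter at most $1$ and degree $O(d\log d\cdot e^{2\varepsilon d})$, for $\varepsilon=\frac12,\frac14,\frac16,\dots,\frac1{2d}$. The lower bound is therefore close to the truth.

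The only proof of this bound that we know of is the original one, which imports its key estimate from the Brunn–Minkowski theory. Is there a short proof that imports nothing? We give one here.

### 1.1 Motivation

***Rounding and Replicability:*** The fibers of a deterministic rounding function form a partition. Its degree bounds the number of values to which the $\varepsilon$-approximations of one point can be rounded. In [VDPRV23a] the lower bound is used to show that generic rounding cannot keep this number polynomial in $d$ without losing a factor $\Omega(d/\ln d)$ in accuracy. The proof below makes the geometric input to that result elementary.

***Sperner-Type Statements:*** The same authors used their method to find a ball with many colors in any Sperner-type coloring of the cube, and later deduced a discrete version [VDPRV23b]. It is natural to look for a proof by counting.

### 1.2 Our Contributions

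#### 1.2.1 A Lower Bound on the Degree

We reprove the main theorem of [VDPRV23a] in full. The norm is arbitrary, and the members need not be measurable or bounded.

**Theorem 1.2.** *Fix $d\in\mathbb N$, $M,\varepsilon\in(0,\infty)$, and a norm on $\mathbb R^d$ whose unit ball has volume $v$. If all members of a partition $\mathcal P$ of $\mathbb R^d$ have outer Lebesgue measure at most $M$, then some ball $B^\circ(\varepsilon,\vec p)$ meets at least*
$$\left\lceil\left(1+\varepsilon\left(\frac vM\right)^{1/d}\right)^d\right\rceil$$
*members of $\mathcal P$.*

We also recover the two consequences drawn there.

**Corollary 1.3.** *Let $D,\varepsilon\in(0,\infty)$. In any norm, if all members of a partition of $\mathbb R^d$ have diameter at most $D$, then some open $\varepsilon$-ball meets at least $\lceil(1+2\varepsilon/D)^d\rceil$ of them.*

**Corollary 1.4.** *Let $\varepsilon>0$. If all members of a partition of $\mathbb R^d$ have outer measure at most $1$, then some $B^\circ_\infty(\varepsilon,\vec p)$ meets at least $(1+2\varepsilon)^d$ of them. If the partition is $(k,\varepsilon)$-secluded, then $k\ge(1+2\varepsilon)^d$, and if also $k\le 2^d$, then $\varepsilon\le(\ln k)/d$.*

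***A Remark about Earlier Proofs:*** The proof in [VDPRV23a] cites the Brunn–Minkowski inequality, extends it to outer measure, converts it to a multiplicative estimate by a calculus lemma, and averages over a large region. We keep the averaging idea, which those authors trace to Blichfeldt. Everything before it is replaced by three short facts about boxes.

These facts draw on classical ideas. Cutting two sets in the same proportions by parallel hyperplanes, and applying AM–GM to boxes, comes from Hadwiger and Ohmann [HO56]. Treating the coordinates one after another comes from Knothe [Kno57]. See [Gar02] for both.

The simplification is to fix the pattern of cuts in advance, as an $n\times\dots\times n$ array, and discard the few boxes that come out long. This removes the induction on the number of boxes in the Hadwiger–Ohmann argument, along with the passage from unions of boxes to measurable sets and then to arbitrary sets. It also needs no transport map or change of variables. Some work of this kind is unavoidable: Appendix A shows that Theorem 1.2 itself implies the Brunn–Minkowski inequality when one summand is a ball.

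#### 1.2.2 A Neighborhood Sperner/KKM/Lebesgue Theorem

On the cube, measure can be dropped altogether.

**Theorem 1.5.** *Color $[0,1]^d$ so that no color appears on two opposite faces, and let $\varepsilon>0$. Then for some $\vec p\in[0,1]^d$, at least $\left(1+\frac{2\varepsilon}{1+2\varepsilon}\right)^d$ colors appear in $B^\circ_\infty(\varepsilon,\vec p)$. For $\varepsilon\le\frac12$ this is at least $(1+\varepsilon)^d$.*

The corresponding bounds in [VDPRV23a, VDPRV23b] are $(1+\frac{\varepsilon}{1+\varepsilon})^d$ and $(1+\frac23\varepsilon)^d$.

### 1.3 Organization

Section 2 sketches the arguments and Section 3 fixes notation. Section 4 proves Theorem 1.2 and its corollaries. Section 5 proves Theorem 1.5 independently. Appendix A is not used in any of these proofs.

## 2 Proof Outlines of Main Results

### 2.1 Proof Outline for the Lower Bound on the Degree

Let $K$ be the ball of volume $M$ about the origin, and choose $t$ so that $tK$ has radius just below $\varepsilon$. Let $Y$ be the part of one member that lies in a large cube. Cut the cube into $n^d$ boxes $P_j$ holding equal shares of $Y$, and again into $n^d$ boxes $Q_j$ holding equal shares of $K$.

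The boxes $P_j+tQ_j$ are disjoint, and each has at least $(1+t)^d$ times the measure of one share of $Y$. Nearly all of them are tiny, and the tiny ones lie within distance $\varepsilon$ of $Y$. Doing this for every member gives about $(1+t)^d$ times the volume of the cube, in a region barely larger than the cube. So some point is close to that many members.

### 2.2 Proof Outline of the Neighborhood Sperner/KKM/Lebesgue Theorem

Restrict the coloring to a grid of $(n+1)^d$ points. Each color misses one face from every opposite pair, so a shift by at most one step in each coordinate moves it into a fixed subgrid of $n^d$ points. Some point of the subgrid receives at least $(1+1/n)^d$ colors.

## 3 Notation

- $[n]=\{1,\dots,n\}$.
- $m$ is Lebesgue measure and $m_{out}$ is outer Lebesgue measure.
- $A+tB=\{\vec a+t\vec b:\vec a\in A,\ \vec b\in B\}$.
- A *box* is a product of $d$ bounded nonempty intervals of the form $[a,b)$. If boxes $P$ and $Q$ have side lengths $a_i$ and $b_i$, and $t>0$, then $P+tQ$ is a box with side lengths $a_i+tb_i$.

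## 4 Lower Bound on the Degree Parameter

### 4.1 Prerequisite Results

**Definition 4.1.** An *$n$-dissection* of the cube $C=[-R,R)^d$ is made in $d$ rounds. In round $i$, every current piece is cut perpendicular to the $i$th axis into $n$ boxes, numbered $1,\dots,n$ in order along that axis. Different pieces may be cut in different places. The result is a family of boxes $(P_j)_{j\in[n]^d}$, where $j_i$ is the number received in round $i$.

**Fact 4.2** (Equal Shares). *If $Y\subseteq C$ and $m_{out}(Y)>0$, then some $n$-dissection has $m_{out}(Y\cap P_j)=m_{out}(Y)/n^d$ for all $j$. In particular, each $P_j$ meets $Y$ and has volume at least $m_{out}(Y)/n^d$.*

*Proof.* Slide a hyperplane across a piece, and consider the part of $Y$ in the piece that lies behind it. Its outer measure changes by at most $(2R)^{d-1}h$ when the hyperplane moves by $h$, so it varies continuously. Outer measure is additive across a hyperplane, because half-spaces are measurable. By the intermediate value theorem, in every round each piece's share of $Y$ can be cut into $n$ equal shares. ∎

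Call a box of an $n$-dissection *long* if one of its sides exceeds $2R/\sqrt n$.

**Fact 4.3** (Few Long Boxes). *In any $n$-dissection, the fraction of boxes that are long is at most $d/\sqrt n$.*

*Proof.* The $i$th side of a box is settled in round $i$, when an interval of length $2R$ is cut into $n$ parts. At most $\sqrt n$ of these parts exceed $2R/\sqrt n$, and each part leads to the same number of final boxes. So each $i$ accounts for a fraction at most $1/\sqrt n$. ∎

**Fact 4.4** (Adding Dissections). *Let $(P_j)$ and $(Q_j)$ be $n$-dissections, and let $t>0$. Then the boxes $P_j+tQ_j$ are pairwise disjoint, and*
$$m(P_j+tQ_j)\ge(1+t)^d\min\{m(P_j),m(Q_j)\}.$$

*Proof.* Suppose $j$ and $j'$ first differ in position $i$, with $j_i<j'_i$. A cut in round $i$ gives a number $\alpha$ with $x_i<\alpha$ on $P_j$ and $x_i\ge\alpha$ on $P_{j'}$. Some $\beta$ does the same for $Q_j$ and $Q_{j'}$. Then $x_i<\alpha+t\beta$ on $P_j+tQ_j$, while $x_i\ge\alpha+t\beta$ on $P_{j'}+tQ_{j'}$.

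Now let $a_i$ and $b_i$ be the side lengths of $P_j$ and $Q_j$. The weighted AM–GM inequality gives
$$a_i+tb_i\ge(1+t)\,a_i^{1/(1+t)}\,b_i^{t/(1+t)}.$$
Multiplying over $i$ gives the volume bound. ∎

### 4.2 Proofs of Theorem 1.2, Corollary 1.3, and Corollary 1.4

Put $\rho=(M/v)^{1/d}$, so that the ball $K=B^\circ(\rho,\vec 0)$ has volume $M$.

**Theorem 1.2** (restated). *If all members of $\mathcal P$ have outer measure at most $M$, then some open $\varepsilon$-ball meets at least $\lceil(1+\varepsilon/\rho)^d\rceil$ of them.*

*Proof.* Let $k$ be an integer such that every open $\varepsilon$-ball meets at most $k$ members. It suffices to show that $k\ge(1+\varepsilon/\rho)^d$.

Fix $c$ with $B^\circ(\varepsilon,\vec0)\subseteq[-c,c]^d$. Take any $t\in(0,\varepsilon/\rho)$ and any cube $C=[-R,R)^d$ containing $K$. Let $n>4d^2$ be so large that every box with sides at most $2R(1+t)/\sqrt n$ has diameter less than $\varepsilon-t\rho$.

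Finitely many $\varepsilon$-balls cover $C$, so only finitely many members meet $C$. Let $\mathcal Y$ consist of the sets $X\cap C$, for $X\in\mathcal P$, that have positive outer measure. By subadditivity,
$$\sum_{Y\in\mathcal Y}m_{out}(Y)\ge(2R)^d.$$

Given $Y\in\mathcal Y$, use Fact 4.2 to choose $n$-dissections $(P_j)$ for $Y$ and $(Q_j)$ for $K$. Since $m_{out}(Y)\le M=m(K)$, all boxes of both dissections have volume at least $m_{out}(Y)/n^d$. Let $E_Y$ be the union of those boxes $P_j+tQ_j$ for which neither $P_j$ nor $Q_j$ is long. By Facts 4.3 and 4.4,
$$m(E_Y)\ge\left(1-\frac{2d}{\sqrt n}\right)(1+t)^d\,m_{out}(Y).\tag{1}$$

Each box of $E_Y$ has diameter less than $\varepsilon-t\rho$ and contains a point $\vec y+t\vec b$ with $\vec y\in Y$ and $\|\vec b\|<\rho$. Hence $B^\circ(\varepsilon,\vec p)$ meets $Y$ for every $\vec p\in E_Y$. So the sets $E_Y$ lie in $[-R-c,R+c]^d$, and no point belongs to more than $k$ of them. Integrating the sum of their indicator functions gives
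$$k\,(2R+2c)^d\ \ge\ \sum_{Y\in\mathcal Y}m(E_Y)\ \ge\ \left(1-\frac{2d}{\sqrt n}\right)(1+t)^d\,(2R)^d.$$
Let $n\to\infty$, then $R\to\infty$, then $t\to\varepsilon/\rho$. ∎

Corollary 1.3 is obtained in [VDPRV23a] from the isodiametric inequality. The usual difference-set argument for that inequality can be run with the same boxes.

*Proof of Corollary 1.3.* Let $X$ be a member with $m_{out}(X)>0$. In a cube containing $X$ and $-X$, take equal-share $n$-dissections $(P_j)$ for $X$ and $(Q_j)$ for $-X$. As in (1), the boxes $P_j+Q_j$ with neither summand long have a union of volume at least $(1-2d/\sqrt n)\,2^d\,m_{out}(X)$.

Each of these boxes meets $X-X\subseteq\overline B(D,\vec0)$, and their diameters tend to $0$ uniformly as $n\to\infty$. Therefore $2^dm_{out}(X)\le D^dv$. Apply Theorem 1.2 with $M=(D/2)^dv$. ∎

*Proof of Corollary 1.4.* Theorem 1.2 with $M=1$ and $v=2^d$ gives the first two claims. If $k\le2^d$, they force $\varepsilon\le\frac12$. In that range $\ln(1+2\varepsilon)\ge\varepsilon$, so $\ln k\ge d\varepsilon$. ∎

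## 5 A Neighborhood Sperner/KKM/Lebesgue Theorem

We first prove a statement about grids. Shifting each color by its own vector into a smaller grid is a device that Mirzakhani and Vondrák [MV16] used on the simplex to count non-monochromatic cells. Here it counts the colors of a single cell.

**Proposition 5.1.** *Let $n\ge1$. Color $\{0,\dots,n\}^d$ so that, for each $i$, no color appears on both of the faces $x_i=0$ and $x_i=n$. Then for some $\vec z\in\{0,\dots,n-1\}^d$, the cell $\vec z+\{0,1\}^d$ has at least $(1+1/n)^d$ colors.*

*Proof.* Let $\chi$ be the coloring. For each color $c$, define $\vec s(c)\in\{0,1\}^d$ by setting $s_i(c)=1$ exactly when $c$ appears on the face $x_i=n$. In that case $c$ does not appear on the face $x_i=0$. So the map
$$\vec x\mapsto\vec x-\vec s(\chi(\vec x))$$
sends $\{0,\dots,n\}^d$ into $\{0,\dots,n-1\}^d$, and some $\vec z$ has at least $(n+1)^d/n^d$ preimages. These lie in $\vec z+\{0,1\}^d$. Their colors are distinct, because the map is a translation on each color. ∎

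*Proof of Theorem 1.5.* Let $n=\lfloor\frac1{2\varepsilon}\rfloor+1$, so that $\frac1{2n}<\varepsilon$ and $\frac1n\ge\frac{2\varepsilon}{1+2\varepsilon}$. Apply Proposition 5.1 to the grid $\{0,\frac1n,\dots,1\}^d$, and let $\vec p$ be the center of the resulting cell. Its corners are at $\ell_\infty$ distance $\frac1{2n}$ from $\vec p$, so they lie in $B^\circ_\infty(\varepsilon,\vec p)$. Finally, $\frac{2\varepsilon}{1+2\varepsilon}\ge\varepsilon$ when $\varepsilon\le\frac12$. ∎

## References

[ER62] P. Erdős and C. A. Rogers. Covering space with convex bodies. *Acta Arith.* 7 (1962), 281–285.

[Gar02] R. J. Gardner. The Brunn–Minkowski inequality. *Bull. Amer. Math. Soc.* 39 (2002), 355–405.

[GKKM26] S. Ghentiyala, P. Kamath, R. Kumar, and P. Manurangsi. Overcoming the randomness-utility trade-off in answering differentially private linear queries. arXiv:2609.02880, 2026.

[HO56] H. Hadwiger and D. Ohmann. Brunn-Minkowskischer Satz und Isoperimetrie. *Math. Z.* 66 (1956), 1–8.

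[Kno57] H. Knothe. Contributions to the theory of convex bodies. *Michigan Math. J.* 4 (1957), 39–52.

[MV16] M. Mirzakhani and J. Vondrák. Sperner's colorings and optimal partitioning of the simplex. arXiv:1611.08339, 2016.

[VDPRV22] J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, and N. V. Vinodchandran. Geometry of rounding. arXiv:2211.02694, 2022.

[VDPRV23a] J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, and N. V. Vinodchandran. Geometry of rounding: Near optimal bounds and a new neighborhood Sperner's lemma. arXiv:2304.04837, 2023.

[VDPRV23b] J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, and N. V. Vinodchandran. Neighborhood variants of the KKM lemma, Lebesgue covering theorem, and Sperner's lemma on the cube. arXiv:2306.12593, 2023.

[VDPRV24] J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, and N. V. Vinodchandran. Replicability in learning: Geometric partitions and KKM-Sperner lemma. *NeurIPS*, 2024.

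## Appendix A: From Partitions Back to Brunn–Minkowski

We show that the inequality cited in the original proof can be recovered from the theorem it was used to prove. The argument combines the standard tensor power trick with a random periodic covering in the manner of Erdős and Rogers [ER62]. Such coverings were applied to secluded partitions in [GKKM26].

**Proposition A.1.** *The statement of Theorem 1.2, taken in all dimensions and norms, implies that for every nonempty bounded $A\subseteq\mathbb R^d$, every norm, and every $\varepsilon>0$,*
$$m\big(A+B^\circ(\varepsilon,\vec0)\big)\ge\left(m_{out}(A)^{1/d}+\varepsilon v^{1/d}\right)^d.$$

*Proof.* Fix $r\in(0,\varepsilon)$. After scaling $A$, $r$ and $\varepsilon$ by a common factor, we may assume that $U=[0,1)^d$ has diameter less than $(\varepsilon-r)/2$. Let $S$ be the set of $\vec z\in\mathbb Z^d$ for which $\vec z+U$ meets $A$. Let $T$ be the set of those for which it meets $S+U+B^\circ(r,\vec0)$. Then
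$$S\subseteq T,\qquad m_{out}(A)\le|S|,\qquad |T|\le m\big(A+B^\circ(\varepsilon,\vec0)\big).\tag{2}$$

Choose an integer $L\ge3$ such that the points of $T$ are distinct modulo $L$. For $q\in\mathbb N$, put $\lambda=2qd\ln L$ and $\mu=\lambda(|T|/|S|)^q\ge\lambda$. Form $Z\subseteq\mathbb Z^{qd}$ by including each residue class modulo $L$ independently with probability $\min\{1,\lambda/|S|^q\}$.

Fix $\vec w\in\mathbb Z^{qd}$, and write $S^q$ and $T^q$ for Cartesian powers. The probability that $Z$ misses $\vec w-S^q$ is at most $e^{-\lambda}$. The count $W=|Z\cap(\vec w-T^q)|$ satisfies $\mathbb E[2^W]\le e^\mu$, so
$$\Pr[W\ge3\mu]\le(e/8)^\mu\le e^{-\lambda}.$$
There are $L^{qd}$ residue classes of $\vec w$, and $2L^{qd}e^{-\lambda}<1$. We can therefore fix $Z$ so that neither event occurs for any $\vec w$.

The sets $\vec z+(S+U)^q$, for $\vec z\in Z$, now cover $\mathbb R^{qd}$. Enumerate them and assign each point to the first one containing it. This gives a partition with members of measure at most $|S|^q$.

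Give $\mathbb R^{qd}$ the maximum of the norms of its $q$ blocks, so that its unit ball has volume $v^q$. Suppose the open $r$-ball about a point $\vec p\in\vec w+U^q$ meets $\vec z+(S+U)^q$. Then $\vec p-\vec z\in(S+U+B^\circ(r,\vec0))^q$, and so $\vec w-\vec z\in T^q$. Thus every open $r$-ball meets at most $3\mu$ members, and Theorem 1.2 gives
$$\left(1+r\,(v/|S|)^{1/d}\right)^{qd}\le 6qd\ln L\cdot(|T|/|S|)^q.$$
Taking $q$th roots and letting $q\to\infty$ yields $|T|\ge(|S|^{1/d}+rv^{1/d})^d$. Apply (2), undo the scaling, and let $r\to\varepsilon$. ∎
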